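\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{defi}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{convention}{Convention}

\newcommand{\T}{\mathsf{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calQ}{\mathcal{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\keys}{\mathsf{keys}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\down}{\mathsf{ST}^{\downarrow}}
\newcommand{\up}{\mathsf{ST}^{\uparrow}}
\newcommand{\eps}{\varepsilon}

\title{Rectangular Dictionary Matching -- The Price of Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

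\begin{abstract}
Dictionary matching is among the oldest problems in string algorithms. In one dimension, the Aho-Corasick automaton stores a set of patterns in linear space and scans any text in linear time. The same bounds are attainable in two dimensions when the patterns are squares, or have a common width. All these solutions rely on the fact that the patterns occurring at one position are nested. For rectangles of arbitrary shapes, this is no longer true. Idury and Sch\"affer [STOC 1993] handled such dictionaries with a polylogarithmic slowdown, and it has remained open whether a slowdown is needed. We show that it is needed in near-linear space, and determine how much space it takes to remove it.

Let $\calD$ be a set of rectangular patterns of total area $M$ over an alphabet of polynomial size. The task is to index $\calD$, so that all $occ$ occurrences of its patterns in a query text of area $N$ can be reported. For an index of $\O(M\tau)$ words, where $\log^3M\le\tau\le M$, we prove the following:
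\begin{itemize}
\item $\Omega(N(\log_\tau M)^{1/3})$ time is necessary. This is an unconditional bound, proved in the cell-probe model for every $N$ from $\log^2M$ to $M^{1-\eps}$, even when $occ=0$.
\item $\O(N\log_\tau M+occ)$ time is sufficient.
\end{itemize}
Consequently, $\O(N+occ)$ time is achievable with $\O(M^{1+\eps})$ words for every constant $\eps>0$, and is not achievable with $M^{1+o(1)}$ words.

\medskip\noindent
{\bf Keywords:} Dictionary matching, Two-dimensional strings, Cell-probe lower bounds
\end{abstract}

\section{Introduction}

In dictionary matching, a set of patterns is fixed in advance and the texts arrive as queries. Since the dictionary may be far larger than a text, one would like the scanning time to depend only on the text and the output. Aho and Corasick~\cite{AC} achieved this for strings. With perfect hashing~\cite{FKS}, their automaton takes linear space and scans in linear time over any integer alphabet. Belazzougui~\cite{Bel} later showed that it can even be made succinct at no loss in speed.

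Matching in matrices has mostly proceeded by reduction to this automaton. Bird~\cite{Bird} and Baker~\cite{Baker} treat each row of a pattern as one letter, which gives linear time and space for patterns of a common width. Amir and Farach~\cite{AF} handle squares of different sizes by reading them along the diagonal. Both reductions need a family of shapes that is governed by a single parameter. Our subject is the general case, in which heights and widths vary independently.

\begin{prob}[\cite{IS}]\label{prob:main}
Let $\calD$ be a set of matrices (patterns) over an alphabet of size $\sigma$, having at most $M$ entries in total. Build an index of $\calD$ that, given an $n_1\times n_2$ matrix $\T$ (the text) of area $N=n_1n_2$, reports all $occ$ triples $\langle P,i,j\rangle$ such that $P\in\calD$ equals a contiguous submatrix of $\T$ with top-left corner $(i,j)$.
\end{prob}

As an example, let
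\[
P_1=\begin{pmatrix}a&b\end{pmatrix},\qquad
P_2=\begin{pmatrix}a\\a\end{pmatrix},\qquad
\T=\begin{pmatrix}a&b&a\\a&a&b\end{pmatrix}.
\]
Then $P_1$ occurs at $(1,1)$ and $(2,2)$, and $P_2$ occurs at $(1,1)$. Neither of the two patterns at $(1,1)$ contains the other. Hence, there is no ``longest match'' from which the remaining matches can be read off.

\subsection{Applications}

Problem~\ref{prob:main} models the identification of known images inside a larger image~\cite{MS}. A library of templates, such as glyphs or icons, is prepared once and is searched for in many inputs. Such templates need not share a width or an aspect ratio. Running the Bird-Baker algorithm once for every width is then expensive, because there can be $\Theta(\sqrt M)$ distinct widths.

\subsection{Contribution}

To our knowledge, no linear-time solution to Problem~\ref{prob:main} was known with any polynomial amount of space, and no superlinear lower bound was known even for linear space. We provide both. Our main result says that rectangles admit no counterpart of the Aho-Corasick automaton, however the index is organized.

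\begin{thm}\label{thm:lower}
For every $\eps\in(0,1)$, there are constants $c,f_0>0$ for which the following holds. Let $\tau\ge\log M\ge2$, and suppose that
\[
f=\min\big\{(\log_\tau M)^{1/3},\ \log_\tau\sigma\big\}\ \ge\ f_0 .
\]
Let $n_1,n_2\ge\log M$ and $N=n_1n_2\le M^{1-\eps}$. Any index for Problem~\ref{prob:main} that has at most $M\tau$ cells, of at most $\tau$ bits each, needs at least $cNf$ probes to decide whether some pattern occurs in an $n_1\times n_2$ text. The bound is attained on texts without occurrences, and also applies to randomized indexes that never miss an occurrence.
\end{thm}

The hard texts can be almost as large as the dictionary. Therefore, the bound cannot be explained by a start-up cost that is paid once per query. Some upper limit on $N$ is unavoidable in this model, as $M\tau$ probes read the entire index. Our second result matches the slowdown up to a constant power.

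\begin{thm}\label{thm:upper}
For any $\tau$ with $\log^3M\le\tau\le M$, there is an $\O(M\tau)$-word index for Problem~\ref{prob:main} with a deterministic query algorithm running in $\O(N\log_\tau M+occ)$ time. The index can be built in $\O(M\tau)$ expected time.
\end{thm}

Applying Theorem~\ref{thm:lower} to texts of area $\Theta(\sqrt M)$, and combining it with Theorem~\ref{thm:upper}, gives the following.

\begin{cor}\label{cor:main}
Let words have $\Theta(\log M)$ bits, and let $\sigma=M^{\Theta(1)}$.
\begin{enumerate}[label={\emph{(\alph*)}}]
\item Query time $\O(N+occ)$ is achievable with $\O(M^{1+\eps})$ words for every constant $\eps>0$, but not with $M^{1+o(1)}$ words.
\item With $\O(M\log^kM)$ words, for a constant $k\ge3$, the optimal time per text symbol is at least $\Omega((\log M/\log\log M)^{1/3})$ and at most $\O(\log M/\log\log M)$.
\end{enumerate}
\end{cor}

For the lower bound, we construct text blocks of area $\Theta(K^2)$ that pose $K^3$ membership questions to the dictionary. The questions overlap heavily, as they depend on only $6K$ independent labels. The task is to show that the probes nevertheless cannot be shared, either between blocks or within a block. We rule out the former by a direct-sum lemma, and the latter by repeatedly halving the number of cells that a typical question needs.

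For the upper bound, we group the patterns by their approximate dimensions. At a given place in the text, patterns that are very large cannot occur. The occurrences of very small ones can be copied from the dictionary itself. For each aspect ratio, only a constant number of scales lie in between.

\subsection{Previous and Related Work}

Idury and Sch\"affer~\cite{IS} gave the first worst-case efficient algorithm for Problem~\ref{prob:main}, and theirs is the work closest to ours. They cut patterns into pieces and combine the matches of the pieces by multidimensional range searching, at a polylogarithmic cost per text symbol. Section~\ref{sec:tile} follows this general plan. Their index is smaller than ours, which always takes superlinear space. Other work on two-dimensional dictionaries concerns squares~\cite{AF,Gia}, or patterns that agree in at least one dimension~\cite{MS,NS}. Gawrychowski and G\'orkiewicz~\cite{GG} studied the converse problem, where the text is indexed and a rectangular pattern is the query. There, near-linear space suffices for a search time linear in the pattern.

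Lower bounds for several other string indexing problems are known in the pointer machine model~\cite{AN,CFS}. In the cell-probe model, our starting point is cell sampling~\cite{Lar,PTW}. Direct-sum theorems for the richness method appear in~\cite{PT,WY}. Separating frequently used cells from the others, and then sampling, is familiar from lower bounds for locally decodable codes~\cite{GL,KT}. Goldberg, Gur, and Saraogi~\cite{GGS} combined it with spread families in that setting.

\subsection{Map}

Section~\ref{sec:background} fixes the models and recalls the tools that we need. Section~\ref{sec:instance} describes the hard instance, and reduces Theorem~\ref{thm:lower} to two combinatorial lemmas. These are proved in Sections~\ref{sec:sum} and~\ref{sec:block}. Section~\ref{sec:index}, which can be read independently of the lower bound, presents the index of Theorem~\ref{thm:upper}. Section~\ref{sec:discussion} lists what remains open.

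\section{Background}\label{sec:background}

We write $[k]=\{1,\dots,k\}$. Logarithms without a base are binary. A \emph{rectangle} of a matrix is a contiguous submatrix.

\subsection{Models of Computation}

Upper bounds are for the word RAM, in which a symbol or a position fits in a word. Hash tables are static and perfect~\cite{FKS}. They take linear space and expected construction time, and answer in constant worst-case time.

In the cell-probe model, an index is a table of $S$ cells that is determined by the dictionary. The query algorithm knows the text, reads cells adaptively, and is charged only for these probes. The table and the algorithm may both depend on a shared random string. We say that an index \emph{uses $t^*$ probes} if it meets two requirements for every dictionary and every text of the given dimensions:
\begin{itemize}
\item If some pattern occurs, the algorithm never answers ``none''.
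\item If no pattern occurs, then with probability at least $1/2$ it answers ``none'' within $t^*$ probes.
\end{itemize}
This covers deterministic indexes, indexes with false positives, and (by Markov's inequality) Las Vegas indexes making $t^*/2$ probes in expectation.

\subsection{Spread Families}

A random subset $C$ of a finite set $X$ is \emph{$q$-spread} if $\Pr[G\subseteq C]\le q^{|G|}$ for all $G\subseteq X$. A \emph{value} of $C$ is a set that $C$ equals with positive probability. A \emph{$p$-sample} of $X$ contains each element independently with probability $p$. We use the following result of Frankston, Kahn, Narayanan, and Park, which builds on the work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}.

\begin{fact}[\cite{FKNP}]\label{fact:spread}
There is an absolute constant $c_0$ such that if $|X|\ge2$, $C$ is $q$-spread, and $c_0q\log|X|\le p\le1$, then a $p$-sample of $X$ contains some value of $C$ with probability at least $1/2$.\footnote{This is Theorem 1.1 of~\cite{FKNP} for the family of all supersets of values of $C$. The fractional expectation-threshold of this family is at most $q$, since it supports a $q$-spread measure.}
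\end{fact}

\subsection{Suffix Trees}

The suffix tree of a collection of strings is the compact trie of all their suffixes, where every suffix is made to end at a node. The \emph{locus} of a substring is the point of the trie that spells it, represented by its string depth and the nearest node at or below it. Two substrings are equal iff their loci are equal.

\begin{fact}[\cite{BKPR,GLN,Gus}]\label{fact:st}
Strings of total length $L$ can be processed in $\O(L)$ expected time into an $\O(L)$-word suffix tree with the following capabilities.
\begin{enumerate}[label={\emph{(\arabic*)}}]
\item The locus of a substring, given by its position in the collection, is found in $\O(1)$ time.
\item Any string $X$ can be scanned in $\O(|X|)$ time. Afterwards, for any substring of $X$, in $\O(1)$ time we either obtain its locus or learn that it does not occur in the collection.
\end{enumerate}
\end{fact}

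Here, (1) is a weighted ancestor query~\cite{BKPR,GLN}, and (2) follows from (1) by computing the matching statistics of $X$~\cite{Gus}. For comparison with Theorem~\ref{thm:lower}, we record what the method of Amir and Farach~\cite{AF} gives with these tools.

\begin{obs}
If all patterns are squares, then $\O(M)$ words and $\O(N+occ)$ time suffice.
\end{obs}
\begin{proof}
Take the top-left subsquares of the patterns, including the empty one, as states. A transition appends a row and a column. It is hashed by their loci in the suffix tree of all rows and columns of the patterns. The failure link (resp.\ report link) of a state leads to its largest proper bottom-right subsquare that is a state (resp.\ a pattern). After all rows and columns of $\T$ are scanned using Fact~\ref{fact:st}, any transition can be attempted in $\O(1)$ time. Now run the Aho-Corasick algorithm along each diagonal of $\T$.
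\end{proof}

\section{The Hard Instance}\label{sec:instance}

Fix the parameters of Theorem~\ref{thm:lower}, and define
\[
\lambda=\log_\tau M,\qquad K=\big\lceil\sqrt{\lambda/f}\,\big\rceil,\qquad
\gamma=\eps/10^{6},\qquad t=\lfloor\gamma\lambda\rfloor .
\]

\begin{convention}
We choose $f_0$ sufficiently large in terms of $\eps$. Since $\tau\ge\lambda\ge f\ge f_0$, each of these three quantities may be assumed to exceed any given constant. In particular, $t\ge\gamma\lambda/2\ge1$.
\end{convention}

We have $\lambda/f\le K^2\le4\lambda/f$ and $f\le\lambda^{1/3}$. It follows that
\begin{equation}\label{eq:K}
4K^2\le\tau,\qquad \lambda\le K^3\le\tau^2,\qquad 3K\le\log M .
\end{equation}
Let $a$ be the largest integer with $4K^5a^{K(3K+1)}\le M$, and let $s=a^K$.

\subsection{Blocks, Windows, and Keys}

A \emph{label} is a string of $K$ digits from $[a]$, indexed modulo $K$. Thus, there are $s$ labels. Choose a label for each row and each column of a $3K\times3K$ grid. The resulting \emph{block} is the matrix whose symbol at $(i,j)$ is the tuple
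\[
\big(i,\ j,\ \text{digit $j$ of the label of row $i$},\ \text{digit $i$ of the label of column $j$}\big).
\]
Let $\calB$ be the set of all $s^{6K}$ blocks.

A \emph{window} is a triple $\alpha=(i,j,h)$ with $i,j\in[K]$ and $K<h\le2K$. It stands for the rectangle with top-left corner $(i,j)$, height $h$, and width $3K+1-h$. There are $K^3$ windows, and all of them fit in the grid. The content of window $\alpha$ in a block $v$ is called a \emph{key}, and is denoted by $v[\alpha]$. Let $\keys(v)$ be the set of the $K^3$ keys of $v$, and let $U$ be the set of all keys.

Both sides of a window exceed $K$. Hence, a key determines its window and the labels of its $3K+1$ rows and columns, and is in turn determined by them. Therefore, $|U|=K^3s^{3K+1}$, and $v[\alpha]$ is uniform in $U$ when $v$ and $\alpha$ are uniform and independent.

\begin{lem}\label{lem:sizes}
The keys have total area at most $M$, and the blocks use fewer than $\sigma$ symbols. Moreover, $|U|\ge M/\tau^2$ and $s\ge\tau^{\lambda/(5K)}$.
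\end{lem}
\begin{proof}
The total area is at most $4K^2|U|\le M$. From $a^{3K^2}\le M$, we get $a\le\tau^{f/3}\le\sigma^{1/3}$. So the number of symbols is $9K^2a^2<3\tau\sigma^{2/3}\le\sigma$.

By~\eqref{eq:K}, $4K^5\le\tau^3\le\sqrt M$. The maximality of $a$ gives $(a+1)^{K(3K+1)}>\sqrt M$. As $K(3K+1)\le4K^2\le16\lambda/f$, we obtain $a+1>\tau^{f/32}$, and hence $a\ge\tau\ge K(3K+1)$. Replacing $a$ by $a+1$ therefore multiplies $a^{K(3K+1)}$ by at most $e$. This shows that $|U|>M/(4eK^2)\ge M/\tau^2$. Finally, $s^{4K}\ge|U|/K^3\ge\tau^{\lambda-4}\ge\tau^{4\lambda/5}$.
\end{proof}

Let $\dist(\alpha,\alpha')$ be the number of rows and columns that meet $\alpha'$ but not $\alpha$.

\begin{obs}\label{obs:dist}
\emph{(a)} For a uniform block $v$, conditioned on $v[\alpha]$, the key $v[\alpha']$ is uniform over $s^{\dist(\alpha,\alpha')}$ possibilities. \emph{(b)} For any window $\alpha$ and real $r\ge0$, at most $(4r+1)^3$ windows $\alpha'$ satisfy $\dist(\alpha,\alpha')\le r$.
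\end{obs}
\begin{proof}
Part (a) holds because the labels are independent. For (b), note that every window meets row $K+1$ and column $K+1$, and meets $3K+1$ rows and columns in all. Thus,
\[
2\dist(\alpha,\alpha')=|i-i'|+|(i+h)-(i'+h')|+|j-j'|+|(j-h)-(j'-h')| .
\]
So each of $|i-i'|$, $|j-j'|$, and $|h-h'|$ is at most $2r$.
\end{proof}

Our dictionaries are the subsets $\calD\subseteq U$. A text consists of $b=\lfloor n_1/3K\rfloor\lfloor n_2/3K\rfloor$ blocks placed side by side in a grid, with any leftover positions filled by an unused symbol. We identify it with a sequence $Q=(Q_1,\dots,Q_b)\in\calB^b$, and put $\keys(Q)=\bigcup_\beta\keys(Q_\beta)$. Since the symbols carry their coordinates, a key can only occur at its own window of some block. Hence, no pattern occurs in $Q$ iff $\keys(Q)\cap\calD=\varnothing$.

\subsection{From Probes to Sparse Maps}

When an index answers ``none'', the cells that it has read prove the absence of many keys. The only property of the index that we will use is that few cells cannot prove too much. Let $z=|U|/\tau^8$, and note that $z\ge M/\tau^{10}\ge1$.

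\begin{defi}
A map $R$ from sets of cells to sets of keys is \emph{$\kappa$-sparse} if it is monotone under inclusion, and $|R(Y)|\le\kappa(|Y|+z)$ for every $Y$. A set $Y$ of cells is an \emph{$R$-certificate} of a key $x$ if $x\in R(Y)$. It is an $R$-certificate of a block, or of a text, if it is one for all of its keys.
\end{defi}

\begin{lem}\label{lem:sparse}
Suppose that an index as in Theorem~\ref{thm:lower} uses $tb$ probes. Then there are a $\tau^4$-sparse map $R$ and a set $\calB_0\subseteq\calB$ with $|\calB_0|\ge|\calB|/2$, such that at least a quarter of the texts in $\calB_0^b$ have an $R$-certificate of size at most $tb$.
\end{lem}
\begin{proof}
Put each key in $\calD$ independently with probability $1/(16K^3)$. Let $\calB_0$ consist of the blocks with no key in $\calD$. A block lies outside $\calB_0$ with probability at most $1/16$. By Markov's inequality, $|\calB_0|<|\calB|/2$ with probability at most $1/8$.

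Given $\calD$ and the random string of the index, let $R(Y)$ be the union of $\keys(Q)$ over all $Q\in\calB^b$ on which the algorithm answers ``none'' after probing only cells of $Y$. This map is monotone, and $R(Y)\cap\calD=\varnothing$ always holds.

Fix the random string. Then $R(Y)$ is determined by $Y$ and the contents of its cells. As $S\le M\tau\le2^{2\tau}$, there are at most $2^{3\tau y}$ ways to choose $y$ cells together with their contents. If such a choice determines more than $\tau^4(y+1)$ keys, it can agree with the table only when $\calD$ avoids all these keys. By~\eqref{eq:K}, this has probability at most $e^{-\tau^2(y+1)/16}$. So $R$ fails to be $\tau^4$-sparse with probability at most
\[
\sum_{y\ge0}2^{3\tau y}e^{-\tau^2(y+1)/16}\le1/8 .
\]

Let $\varphi$ be the fraction of texts in $\calB_0^b$ that are answered ``none'' within $tb$ probes, with $\varphi=1$ if $\calB_0$ is empty. Its expectation, over $\calD$ and the random string, is at least $1/2$. The two failure events above have total probability at most $1/4$. Hence, some outcome avoids both and has $\varphi\ge1/4$. The sets of probed cells are the desired certificates.
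\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The next two lemmas are proved in Sections~\ref{sec:sum} and~\ref{sec:block}, respectively.

\begin{lem}\label{lem:sum}
If $R$ and $\calB_0$ satisfy the conclusion of Lemma~\ref{lem:sparse}, then there is a $6\tau^4$-sparse map $R'$ such that at least $|\calB|/32$ blocks have an $R'$-certificate of size at most $6t$.
\end{lem}

\begin{lem}\label{lem:block}
For every $6\tau^4$-sparse map $R'$, fewer than $|\calB|/32$ blocks have an $R'$-certificate of size at most $6t$.
\end{lem}

Together with Lemma~\ref{lem:sparse}, they show that no index uses only $tb$ probes. Since $b\ge N/(36K^2)\ge Nf/(144\lambda)$, we have $tb\ge\gamma Nf/288$. This proves Theorem~\ref{thm:lower}.

\section{From a Text to a Single Block}\label{sec:sum}

This section establishes Lemma~\ref{lem:sum}. The cells probed for a text need not split into one small group per block. To obtain such groups, we weaken the notion of a certificate by letting it draw on a random sample of the table for free.

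\subsection{Sampling Toolkit}

Let $p=\tau^{-11}$ and $q=\tau^{-13}$, and let $Z$ be a $p$-sample of the cells. Its expected size is $pS\le M/\tau^{10}\le z$. Also, $c_0q\log S\le2c_0\tau q\le p$, so Fact~\ref{fact:spread} applies. For a monotone map $R$, define
\[
R^+(Y)=\big\{x\in U \;:\; \Pr[x\in R(Y\cup Z)]\ge1/2\big\}.
\]

\begin{lem}\label{lem:plus}
If $R$ is $\kappa$-sparse and $F$ is a set of at most $z$ cells, then $Y\mapsto R^+(Y\cup F)$ is $6\kappa$-sparse.
\end{lem}
\begin{proof}
The map is monotone, and $|R^+(Y\cup F)|\le2\,\mathbb E|R(Y\cup F\cup Z)|\le2\kappa(|Y|+3z)$.
\end{proof}

A \emph{core} of a random set $C$ of cells is an inclusion-maximal set $\Gamma$ satisfying $\Pr[\Gamma\subseteq C]\ge q^{|\Gamma|}$. Cores exist, because the empty set satisfies the inequality. This is the usual way of passing to a spread family~\cite{ALWZ,KZ}.

\begin{lem}\label{lem:core}
If every value of $C$ is an $R$-certificate of a key $x$, then every core $\Gamma$ of $C$ is an $R^+$-certificate of $x$.
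\end{lem}
\begin{proof}
For a nonempty set $G$ disjoint from $\Gamma$, maximality gives
\[
\Pr[\Gamma\cup G\subseteq C]<q^{|\Gamma|+|G|}\le q^{|G|}\Pr[\Gamma\subseteq C].
\]
So $C\setminus\Gamma$, conditioned on $\Gamma\subseteq C$, is $q$-spread. By Fact~\ref{fact:spread}, $\Gamma\cup Z$ contains a value of $C$ with probability at least $1/2$. In that event, $x\in R(\Gamma\cup Z)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sum}}

For a set $F$ of cells, call a block $v$ \emph{$F$-easy} if $\keys(v)\subseteq R^+(F\cup\Gamma)$ for some set $\Gamma$ of at most $6t$ cells. Enlarging $F$ preserves this property. Let $A=q^{-6t}$.

\medskip\noindent
\textbf{Claim.} \emph{If fewer than $|\calB|/32$ blocks are $F$-easy, then adding at most $tb$ cells to $F$ makes at least $|\calB|/(2A)$ further blocks easy.}

\medskip
Assume the claim, and apply it repeatedly starting from $F=\varnothing$. After at most $2A$ rounds, at least $|\calB|/32$ blocks are $F$-easy. We have $A=\tau^{78t}\le M^{78\gamma}\le M^{\eps/2}$, $t\le\tau$, and $b\le M^{1-\eps}$. As $\lambda\ge24/\eps$, it follows that
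\[
|F|\le2Atb\le2\tau M^{1-\eps/2}\le M/\tau^{10}\le z .
\]
By Lemma~\ref{lem:plus}, the map $R'(Y)=R^+(Y\cup F)$ is as required. We now prove the claim in three steps.

\paragraph{Choosing the texts.}
Less than $1/16$ of the blocks in $\calB_0$ are $F$-easy. So a uniform text in $\calB_0^b$ has more than $b/2$ easy blocks with probability less than $1/8$. Thus, at least $1/8$ of the texts $Q\in\calB_0^b$ have both an $R$-certificate $C(Q)$ of size at most $tb$, and at least $b/2$ blocks that are not $F$-easy. Group these texts by the set of positions of their non-easy blocks. Let $\calQ$ be the largest group, and let $J\subseteq[b]$ be its set of positions. Then $|J|\ge b/2$, and
\[
|\calQ|\ge\tfrac18\cdot2^{-b}\cdot(|\calB|/2)^b\ge2^{-5b}|\calB|^b .
\]

\paragraph{Fixing blocks and cells.}
For $I\subseteq J$, $u\in\calB^I$, and a set $Y$ of cells, let $\calQ(I,u,Y)$ consist of the texts $Q\in\calQ$ that agree with $u$ on $I$ and have $Y\subseteq C(Q)$. Choose $(I,u,Y)$ to maximize
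\[
\Psi(I,u,Y)=\frac{|\calQ(I,u,Y)|}{|\calB|^{\,b-|I|}}\cdot q^{-2|Y|}\cdot A^{-|I|}.
\]
The empty choice shows that the maximum is at least $2^{-5b}$. The first factor is at most $1$, and $|Y|\le tb$ because $\calQ(I,u,Y)$ is nonempty. Therefore, $A^{|I|}\le2^{5b}q^{-2tb}<q^{-3tb}$, which means that $|I|<b/2$. Pick a position $\beta\in J\setminus I$, and let $Q$ be uniform in $\calQ(I,u,Y)$.

Take any block $v$ and any set $G$ of cells disjoint from $Y$. Additionally fixing $Q_\beta=v$ and adding $G$ to $Y$ cannot increase $\Psi$. This says that
\begin{equation}\label{eq:max}
\Pr[\,Q_\beta=v\text{ and }G\subseteq C(Q)\,]\le A\,q^{2|G|}/|\calB| .
\end{equation}

\paragraph{Finding the easy blocks.}
Call $v$ \emph{likely} if $\Pr[Q_\beta=v]\ge1/(2|\calB|)$. The likely blocks have total probability at least $1/2$. By~\eqref{eq:max} with $G=\varnothing$, there are at least $|\calB|/(2A)$ of them. None of them is $F$-easy, as $\beta\in J$.

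Let $v$ be likely, and let $\Gamma$ be a core of $C(Q)\setminus Y$ conditioned on $Q_\beta=v$. By~\eqref{eq:max},
\[
q^{|\Gamma|}\le\Pr[\,\Gamma\subseteq C(Q)\mid Q_\beta=v\,]\le2A\,q^{2|\Gamma|}.
\]
Hence $q^{-|\Gamma|}\le2q^{-6t}$, and so $|\Gamma|\le6t$. Lemma~\ref{lem:core}, applied to the map $G\mapsto R(Y\cup G)$, gives $\keys(v)\subseteq R^+(Y\cup\Gamma)$. Thus, every likely block is $(F\cup Y)$-easy, and the claim follows. \qed

\section{Lower Bound for a Single Block}\label{sec:block}

We turn to Lemma~\ref{lem:block}. The intuition is as follows. If keys have small certificates, then each key has a short list of useful cells. Few cells are on very many lists, and these can be given away. Any other cell is unlikely to serve two distant windows of a random block. So each of the $6t$ cells of a block serves only a small fraction of its windows. A typical key then needs fewer cells than we began with, and the argument can be repeated.

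Suppose that the lemma fails for $R'$. For each block $v$, let $C_v$ be an $R'$-certificate of size at most $6t$ if there is one, and let $C_v=\varnothing$ otherwise. These sets stay fixed from now on. For a map $R$ and an integer $g\ge1$, define
\[
\pi(R,g)=\Pr_{v,\alpha}\big[\,v[\alpha]\text{ has an $R$-certificate }G\subseteq C_v\text{ with }|G|<g\,\big],
\]
where the block $v$ and the window $\alpha$ are uniform and independent.

\subsection{Halving the Certificates}

\begin{lem}\label{lem:halve}
Let $R$ be $\kappa$-sparse, and let $g$ be even with $2\le g\le\tau$. There is a $6\kappa$-sparse map $\widehat R$ with
\[
\pi(\widehat R,g/2)\ \ge\ \pi(R,g)-\frac2\tau-\frac{48t}{g}\left(\frac1\lambda+\Big(\frac{700g}{\lambda}\Big)^3\right).
\]
\end{lem}
\begin{proof}
Call a pair $(v,\alpha)$ \emph{certified} if it is counted in $\pi(R,g)$, and fix one such certificate $G(v,\alpha)$ for it.

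\smallskip\noindent\textbf{Lists.}
Fix a key $x$, and consider the pairs with $v[\alpha]=x$. We select sets of cells for $x$ one at a time. A certified pair is \emph{pending} if its certificate contains none of the sets selected so far. As long as more than a $1/\tau$ fraction of the pairs for $x$ are pending, select a core of the certificate of a uniformly random pending pair.

Each selected set has fewer than $g$ cells, and is an $R^+$-certificate of $x$ by Lemma~\ref{lem:core}. Each selection reduces the pending fraction by at least $q^g/\tau$. So at most $\tau^{13g+1}$ sets are selected. Their union $L(x)$ has at most $g\tau^{13g+1}\le\ell$ cells, where $\ell=\tau^{14g}$. After doing this for every key, at most a $1/\tau$ fraction of all pairs remain pending.

\smallskip\noindent\textbf{Popular cells.}
Let $F$ be the set of cells that lie in $L(x)$ for more than $\ell\tau^8$ keys $x$. Then $|F|\le|U|/\tau^8=z$. Define $\widehat R(Y)=R^+(Y\cup F)$, which is $6\kappa$-sparse by Lemma~\ref{lem:plus}.

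Consider a certified pair $(v,\alpha)$ that is not pending. Its certificate contains a set $\Gamma$ selected for $v[\alpha]$. Then $\widehat G(v,\alpha)=\Gamma\setminus F$ is an $\widehat R$-certificate of $v[\alpha]$, and
\begin{equation}\label{eq:inside}
\widehat G(v,\alpha)\subseteq C_v\cap\big(L(v[\alpha])\setminus F\big).
\end{equation}

\smallskip\noindent\textbf{Distant windows.}
Let $r=175gK/\lambda$, so that $s^r\ge\tau^{35g}$ by Lemma~\ref{lem:sizes}. Call a block $v$ \emph{exceptional} if, for some windows with $\dist(\alpha,\alpha')>r$, the lists $L(v[\alpha])$ and $L(v[\alpha'])$ share a cell outside $F$. Once $v[\alpha]$ is fixed, at most $\ell^2\tau^8$ keys have a list that shares such a cell with $L(v[\alpha])$. By Observation~\ref{obs:dist}(a) and a union bound over the $K^6\le\tau^4$ pairs of windows, the fraction of exceptional blocks is at most
\[
\tau^4\cdot\ell^2\tau^8\cdot\tau^{-35g}=\tau^{12-7g}\le1/\tau .
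\]

\smallskip\noindent\textbf{Counting.}
Let $v$ be a block that is not exceptional. By Observation~\ref{obs:dist}(b), a cell outside $F$ lies in $L(v[\alpha])$ for at most $(4r+1)^3$ windows $\alpha$. By~\eqref{eq:inside}, the sizes of the sets $\widehat G(v,\alpha)$ sum to at most $6t(4r+1)^3$. So the fraction of windows with $|\widehat G(v,\alpha)|\ge g/2$ is at most
\[
\frac{12t}{g}\cdot\frac{(4r+1)^3}{K^3}
=\frac{12t}{g}\Big(\frac1K+\frac{700g}{\lambda}\Big)^3
\le\frac{48t}{g}\left(\frac1\lambda+\Big(\frac{700g}{\lambda}\Big)^3\right),
\]
where we used $K^3\ge\lambda$. Discard these pairs, the pending pairs, and the pairs with an exceptional block. Every certified pair that remains is counted in $\pi(\widehat R,g/2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:block}}

Let $g_0$ be the least power of two greater than $6t$. Then $g_0\le12t\le\tau$, and $\pi(R',g_0)\ge1/32$ by our supposition. Apply Lemma~\ref{lem:halve} with $g=g_0,g_0/2,\dots,2$, and let $R^*$ be the final map. Over these values of $g$, we have $\sum1/g\le1$ and $\sum g^2\le288t^2$. Since $t\le\gamma\lambda$ and $\gamma\le10^{-6}$, the total loss is at most
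\[
\frac{2\log\tau}{\tau}+48\gamma+48\cdot288\cdot700^3\gamma^3<\frac1{64}.
\]
Hence $\pi(R^*,1)\ge1/64$. A certificate of size less than $1$ is empty, and $v[\alpha]$ is uniform in $U$. Therefore, $|R^*(\varnothing)|\ge|U|/64$.

On the other hand, $R^*$ is $\kappa$-sparse for $\kappa=6\tau^4\cdot6^{\log g_0}\le6\tau^{6.6}\le\tau^7$. This gives $|R^*(\varnothing)|\le\tau^7z=|U|/\tau$, a contradiction. \qed

\section{Reaching Linear Time}\label{sec:index}

We now prove Theorem~\ref{thm:upper}. As before, $\lambda=\log_\tau M$, but the other notation of the lower bound is no longer in force. It suffices to report the patterns whose height is at least their width. The others are reported by a second index, built on the transposed dictionary.

Such a pattern has \emph{class} $(H,W)$ if its height is in $[H,2H)$ and its width is in $[W,2W)$, where $H\ge W$ are powers of two. We write $\delta=\log(H/W)$. Given a matrix, we consider only the classes for which it has at least $H$ rows and $W$ columns. For each of them, we cut the matrix into \emph{tiles}
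\[
\big(kH,(k+1)H\big]\times\big(lW,(l+1)W\big],\qquad k,l\ge0,
\]
where the last tiles may be clipped by the boundary. An occurrence of a pattern \emph{belongs} to the tile of its class that contains its top-left corner. The text has at most $4N/(HW)$ tiles of class $(H,W)$, and so it has $\O(N)$ tiles altogether. Define
\[
\cost(H,W)=W^2(\lambda+\delta).
\]
We first show how to search one tile in $\O(\cost(H,W))$ time, plus the size of the output. Doing so for every tile would take $\O(N\lambda\log M+occ)$ time. Sections~\ref{sec:cases} and~\ref{sec:critical} remove the factor $\log M$.

\subsection{Data Structure Toolkit}

\subsubsection{Names of Slabs}

A \emph{slab} is a rectangle whose height is a power of two. It is \emph{aligned} if its rows form an interval $(k2^e,(k+1)2^e]$. There is no restriction on its columns.

\begin{lem}\label{lem:names}
Using $\O(M\log M)$ words, the slabs of the patterns can be given $\O(1)$-word names, computable in $\O(1)$ time, that are equal iff the slabs are equal. After $\O(N)$ preprocessing of $\T$, for any aligned slab of $\T$, in $\O(1)$ time we either obtain its name or learn that it occurs in no pattern.
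\end{lem}
\begin{proof}
Give integer identifiers to all $2^e\times1$ rectangles of the patterns by doubling~\cite{KMR}. That is, a hash table maps the identifiers of the two halves to that of the whole. Different heights get different identifiers. Any $2^e$ consecutive rows of a pattern now form a string of identifiers. These strings have total length $\O(M\log M)$. Apply Fact~\ref{fact:st} to them, and let the name of a slab be its locus.

In $\T$, compute the identifiers for aligned row intervals only, using a special letter when a lookup fails. The resulting strings have total length at most $\sum_eN/2^e\le2N$. Scan them as in Fact~\ref{fact:st}(2).
\end{proof}

\subsubsection{Row Trees}

For a pattern $P$ and any $w$ up to its width, let $P^{(w)}$ be the string whose $i$th letter is the name of the first $w$ symbols of row $i$. These strings have total length at most $M$, and strings with different $w$ share no letter. Let $\down$ be their suffix tree, and let $\up$ be the suffix tree of their reversals. A \emph{witness} of a locus is a suffix that passes through it. By Fact~\ref{fact:st}, a witness and a depth yield the locus in $\O(1)$ time.

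The next operation is implemented in the manner of a z-fast trie~\cite{BBPV}. A \emph{$2^e$-jump} receives a locus whose depth $d$ is divisible by $2^e$, a witness if $d>0$, and the name of a slab of height $2^e$. It extends the locus by the rows of the slab and returns a new witness, or reports that the extension does not exist. The rows are read downwards in $\down$ and upwards in $\up$.

\begin{lem}\label{lem:jump}
Jumps can be supported in $\O(1)$ time using $\O(M\log M)$ words.
\end{lem}
\begin{proof}
For each edge and each $e\le\log M$, let $d'$ be the least multiple of $2^e$ that exceeds the depth of the upper endpoint. If $d'$ is at most the depth of the lower endpoint, store a witness of the lower endpoint in a hash table. Its hash key consists of the locus at depth $d'-2^e$ on its path, and the name of the slab formed by the next $2^e$ letters.

To jump, first test whether the current witness continues with the given slab, by comparing names. If it does not, consult the table. For correctness, suppose that the target locus exists, and let the upper endpoint of its edge have depth $d_0<d+2^e$. If $d_0\ge d$, the table holds an entry for this jump. If $d_0<d$, the current locus is inside the same edge, so the current witness passes through the target.
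\end{proof}

\subsubsection{Rectangle Stabbing}

We need the following standard trade-off, and include a proof for completeness.

\begin{lem}\label{lem:stab}
For any integer $\phi$ with $2\le\phi\le L$, a set of at most $L$ axis-parallel boxes in $[L]^2$ can be stored in $\O(L\phi^2\log L)$ words, so that the $k$ boxes containing a query point are reported in $\O(\log_\phi L+k)$ time.
\end{lem}
\begin{proof}
Build a $\phi$-ary segment tree on the first coordinate, and store each box at its $\O(\phi\log L)$ canonical nodes. Regard the second-coordinate ranges as half-open intervals. Every node keeps a sorted list of the endpoints of the intervals stored in its subtree. A box appears in $\O(\phi\log L)$ lists. Each gap of a list points to the enclosing gap in the list of each of the $\phi$ children, and an array gives the gap of each coordinate at the root. A query thus finds its gap at every node of its root-to-leaf path in $\O(1)$ time per node.

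For the intervals stored at a node, we use the window lists of Chazelle~\cite{Cha}. These have linear total size, and assign to each gap a list of $\O(1+k')$ intervals that includes the $k'$ intervals containing the gap. Scanning these lists along the path answers the query.
\end{proof}

\subsection{Searching One Tile}\label{sec:tile}

\begin{lem}\label{lem:tile}
Using $\O(M\tau)$ words, and after the preprocessing of $\T$ in Lemma~\ref{lem:names}, the $k$ occurrences belonging to a tile of class $(H,W)$ can be reported in $\O(\cost(H,W)+k)$ time.
\end{lem}
\begin{proof}
Let the tile have rows $(y-H,y]$. Every occurrence belonging to it meets row $y$, so we may assume that $y\le n_1$. Consider a column $j$ of the tile and a width $w\in[W,2W)$ with $j+w-1\le n_2$. Restrict $\T$ to the columns $[j,j+w)$, and view each row as a letter. The \emph{up-string} of $(j,w)$ consists of the rows $y,y-1,\dots,y-H+1$. Its \emph{down-string} consists of the rows $y+1,\dots,\min\{y+2H,n_1\}$.

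\smallskip\noindent\textbf{Reporting.}
Let $P$ have class $(H,W)$ and width $w$, and let $i\in[H]$. Split $P^{(w)}$ after $i$ letters. Then $P$ occurs at $(y-i+1,j)$ iff the reversed first part is a prefix of the up-string, and the second part is a prefix of the down-string. These two parts are nodes of $\up$ and $\down$. Represent $(P,i)$ by the product of the pre-order ranges of their subtrees.

For each $H$, store all these boxes, of which there are at most $M$, using Lemma~\ref{lem:stab} with $L=\O(M)$ and $\phi=\lceil\tau^{1/6}\rceil$. The total space is $\O(M\tau^{1/3}\log^2M)=\O(M\tau)$. Given the deepest node of $\up$ that spells a prefix of the up-string, and the analogous node of $\down$, one stabbing query reports the occurrences for $(j,w)$. Patterns of other widths are not reported, since the first part is nonempty and its letters determine $w$. The at most $W^2$ queries take $\O(W^2\lambda+k)$ time.

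\smallskip\noindent\textbf{Finding the nodes.}
We describe the search in $\down$; the one in $\up$ is symmetric. Fix $j$, and go through the widths $w$ in decreasing order. We maintain a depth $d$ divisible by $2^\delta$, initially $0$, and a witness for the first $d$ letters of the down-string.

For the current $w$, make $2^\delta$-jumps until one fails or too few rows remain. Then, on a temporary copy of the locus, attempt one jump of each length $2^{\delta-1},\dots,2,1$. This finds the longest prefix of the down-string that is present in $\down$, and hence the required node. Every slab used is aligned, since $H$ divides $y$.

When $w$ decreases, we keep $d$. Indeed, if $d$ text rows agree with $P^{(w)}$ from some row onwards, then their first $w-1$ columns agree with $P^{(w-1)}$ from the same row. As $d$ never decreases and is at most $2H$, at most $2W$ of the $2^\delta$-jumps succeed for this $j$. The other jumps number at most $1+\delta$ per width. Over all $j$, the time is $\O(W^2(1+\delta))$.
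\end{proof}

\subsection{Scanning the Text}\label{sec:cases}

Consider the tile $X=(kH,(k+1)H]\times(lW,(l+1)W]$ of $\T$. Its \emph{reach} and its \emph{frame} are, respectively,
\[
\big(kH,(k+3)H\big]\times\big(lW,(l+3)W\big]
\quad\text{and}\quad
\big((k-1)H,(k+4)H\big]\times\big((l-1)W,(l+4)W\big].
\]
Every occurrence belonging to $X$ lies in its reach. Cut the reach into at most $36$ \emph{pieces} of size $\lceil H/2\rceil\times\lceil W/2\rceil$. Every occurrence belonging to $X$ contains a whole piece. A rectangular set of positions is \emph{known} if it lies inside $\T$ and its content occurs in some pattern. Note that a subrectangle of a known rectangle is known.

We add two components to the index.
\begin{itemize}
\item \textbf{Frame table.} For each class, all $5H\times5W$ rectangles of the patterns are hashed by the names of their five slabs of height $H$. One location is kept for each distinct rectangle. The space is $\O(M\log^2M)$.
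\item \textbf{Stored answers.} We treat each pattern as a text, and run Lemma~\ref{lem:tile} on each of its tiles for at most $c_1\cost(H,W)$ steps. If the run finishes, its output is stored. Otherwise, the tile is marked \emph{heavy}. For a large enough constant $c_1$, more than $\cost(H,W)$ occurrences belong to every heavy tile. The space is
\[
\sum_{H\ge W}\O\Big(\frac{M}{HW}\,\cost(H,W)\Big)
=\O(M\log M)\sum_{\delta\ge0}\frac{\lambda+\delta}{2^{\delta}}=\O(M\log^2M).
\]
\end{itemize}
By Lemma~\ref{lem:names} and the frame table, we can decide in $\O(1)$ time which of the following cases applies to $X$.

\subsubsection{Case 1 (no piece is known)}

No occurrence belongs to $X$, and we skip it.

\subsubsection{Case 2 (the frame is known)}

The frame table gives a copy of the frame inside a pattern $P$. The copy of $X$ meets at most four tiles of $P$ of the same class, and their reaches lie in the copy of the frame. So each occurrence that belongs to one of these tiles translates to an occurrence in $\T$ inside the frame. Conversely, each occurrence belonging to $X$ arises in this way.

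Let $occ_X$ be the number of occurrences of class $(H,W)$ inside the frame. If none of these tiles of $P$ is heavy, we translate their stored answers, and output those that belong to $X$. If one of them is heavy, then $occ_X>\cost(H,W)$, and we apply Lemma~\ref{lem:tile} to $X$. In both situations, the time is $\O(1+occ_X)$. An occurrence lies in at most $25$ frames of its class. Hence, this case takes $\O(N+occ)$ time overall.

\subsubsection{Case 3 (some piece is known, but the frame is not)}

We call such a tile \emph{critical}, and apply Lemma~\ref{lem:tile} to it.

\subsection{Counting the Critical Tiles}\label{sec:critical}

\begin{lem}\label{lem:critical}
For each $\delta$, the sum of $HW$ over all critical tiles with $H/W=2^\delta$ is $\O(N)$.
\end{lem}
\begin{proof}
For a position $x$ of $\T$ and a real $\rho\ge0$, let $\mathsf{box}(x,\rho)$ consist of the positions within $2^\delta\rho$ rows and $\rho$ columns of $x$. This box may extend outside $\T$.

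A critical tile chooses one known piece, and charges every position $x$ for which $\mathsf{box}(x,W/8)$ lies in that piece. The number of such positions is
\[
\big(\lceil H/2\rceil-2\lfloor H/8\rfloor\big)\big(\lceil W/2\rceil-2\lfloor W/8\rfloor\big)\ge HW/16 .
\]
For each of them, $\mathsf{box}(x,W/8)$ is known. However, $\mathsf{box}(x,5W)$ is not known, because it contains the frame. So if tiles of widths $W$ and $W'$ charge the same position, then $W'/8<5W$. Thus, a position is charged from at most six widths. For each width, it lies in the reach of at most nine tiles. The sum is therefore at most $16\cdot54\,N$.
\end{proof}

Since $\cost(H,W)=HW\cdot2^{-\delta}(\lambda+\delta)$, the critical tiles take
\[
\O(occ)+\O(N)\sum_{\delta\ge0}2^{-\delta}(\lambda+\delta)=\O(N\lambda+occ)
\]
time in total. Each occurrence belongs to exactly one tile, and is reported once. This establishes the space and query bounds of Theorem~\ref{thm:upper}.

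\subsection{A Note on Construction}

The identifiers, suffix trees, and hash tables are built in expected time linear in their size bounds, as each entry is computed in $\O(1)$ time. The stabbing structures are built within their space bound by distributing the endpoints in sorted order. The stored answers take $\O(M\log^2M)$ time, because every run is cut off. Hence, the expected construction time is $\O(M\tau)$, and the proof of Theorem~\ref{thm:upper} is complete.

\section{Discussion}\label{sec:discussion}

Our results determine when rectangular dictionary matching admits linear time over large alphabets. Three questions remain. The first is the exact exponent of the slowdown $\log_\tau M$, which we have placed between $1/3$ and $1$. The second concerns small alphabets. When $f=\log_\tau\sigma$, Theorem~\ref{thm:lower} gives the length of the query in bits divided by $\log\tau$, which is as far as cell sampling is known to go~\cite{Lar}. A superlinear bound for binary texts would have to exceed the length of the query. The third is whether the lower bound extends to indexes with two-sided error. Our proof uses the fact that no occurrence is ever missed only in Lemma~\ref{lem:sparse}.

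\begin{thebibliography}{BKPR21}
\small

\bibitem[AC75]{AC} A.~V. Aho and M.~J. Corasick. Efficient string matching: An aid to bibliographic search. \emph{Commun. ACM}, 18(6), 1975.

\bibitem[AF92]{AF} A.~Amir and M.~Farach. Two-dimensional dictionary matching. \emph{Inf. Process. Lett.}, 44(5), 1992.

\bibitem[ALWZ21]{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.}, 194(3), 2021.

\bibitem[AN16]{AN} P.~Afshani and J.~S. Nielsen. Data structure lower bounds for document indexing problems. In \emph{ICALP}, 2016.

\bibitem[Bak78]{Baker} T.~P. Baker. A technique for extending rapid exact-match string matching to arrays of more than one dimension. \emph{SIAM J. Comput.}, 7(4), 1978.

\bibitem[BBPV09]{BBPV} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Monotone minimal perfect hashing: Searching a sorted table with $O(1)$ accesses. In \emph{SODA}, 2009.

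\bibitem[Bel10]{Bel} D.~Belazzougui. Succinct dictionary matching with no slowdown. In \emph{CPM}, 2010.

\bibitem[Bir77]{Bird} R.~S. Bird. Two dimensional pattern matching. \emph{Inf. Process. Lett.}, 6(5), 1977.

\bibitem[BKPR21]{BKPR} D.~Belazzougui, D.~Kosolobov, S.~J. Puglisi, and R.~Raman. Weighted ancestors in suffix trees revisited. In \emph{CPM}, 2021.

\bibitem[CFS19]{CFS} V.~Cohen-Addad, L.~Feuilloley, and T.~Starikovskaya. Lower bounds for text indexing with mismatches and differences. In \emph{SODA}, 2019.

\bibitem[Cha86]{Cha} B.~Chazelle. Filtering search: A new approach to query-answering. \emph{SIAM J. Comput.}, 15(3), 1986.

\bibitem[FKNP21]{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.}, 194(2), 2021. arXiv:1910.13433.

\bibitem[FKS84]{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

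\bibitem[GG25]{GG} P.~Gawrychowski and A.~G\'orkiewicz. Better indexing for rectangular pattern matching. In \emph{ESA}, 2025.

\bibitem[GGS25]{GGS} G.~Goldberg, T.~Gur, and S.~Saraogi. Nearly tight lower bounds for relaxed locally decodable codes via robust daisies. arXiv:2511.21659, 2025.

\bibitem[Gia95]{Gia} R.~Giancarlo. A generalization of the suffix tree to square matrices, with applications. \emph{SIAM J. Comput.}, 24(3), 1995.

\bibitem[GL19]{GL} T.~Gur and O.~Lachish. A lower bound for relaxed locally decodable codes. arXiv:1904.08112, 2019.

\bibitem[GLN14]{GLN} P.~Gawrychowski, M.~Lewenstein, and P.~K. Nicholson. Weighted ancestors in suffix trees. In \emph{ESA}, 2014.

\bibitem[Gus97]{Gus} D.~Gusfield. \emph{Algorithms on Strings, Trees, and Sequences}. Cambridge University Press, 1997.

\bibitem[IS95]{IS} R.~M. Idury and A.~A. Sch\"affer. Multiple matching of rectangular patterns. \emph{Inf. Comput.}, 117(1), 1995. Preliminary version in \emph{STOC}, 1993.

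\bibitem[KMR72]{KMR} R.~M. Karp, R.~E. Miller, and A.~L. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. In \emph{STOC}, 1972.

\bibitem[KT00]{KT} J.~Katz and L.~Trevisan. On the efficiency of local decoding procedures for error-correcting codes. In \emph{STOC}, 2000.

\bibitem[KZ24]{KZ} A.~Kupavskii and D.~Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.}, 445, 2024.

\bibitem[Lar12]{Lar} K.~G. Larsen. Higher cell probe lower bounds for evaluating polynomials. In \emph{FOCS}, 2012.

\bibitem[MS13]{MS} S.~Marcus and D.~Sokol. Dynamic 2D dictionary matching in small space. arXiv:1302.0072, 2013.

\bibitem[NS13]{NS} S.~Neuburger and D.~Sokol. Succinct 2D dictionary matching. \emph{Algorithmica}, 65(3), 2013.

\bibitem[PT06]{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. Higher lower bounds for near-neighbor and further rich problems. In \emph{FOCS}, 2006.

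\bibitem[PTW10]{PTW} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. In \emph{FOCS}, 2010.

\bibitem[WY14]{WY} Y.~Wang and Y.~Yin. Certificates in data structures. In \emph{ICALP}, 2014.

\end{thebibliography}

\end{document}
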